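\documentclass{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Sum-networks from incidence structures: a short capacity proof by reduction to routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a sum-network, every terminal must recover the finite field sum of all source messages. Tripathy and Ramamoorthy built such networks from incidence structures, found their computation capacity under two conditions on the incidence matrix, and deduced that capacity can depend strongly on the field characteristic. We give a short proof of their theorem that covers nonlinear codes. A pigeonhole argument shows that a code for the network exists exactly when a code exists for a smaller problem, in which the sources and terminals attached to points have disappeared. Under the hypotheses of the theorem, the smaller problem only asks that each remaining message be delivered to its own terminal. The upper bound is then a count of symbols, and routing attains it. The reduction also yields an exact capacity formula when the second of the two conditions fails.
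\end{abstract}

\begin{IEEEkeywords}
network coding, function computation, sum-networks, incidence structures, routing
\end{IEEEkeywords}

\section{Introduction}
The receivers in a distributed system often need only an aggregate of the data held by the senders. A standard model for this situation is a directed acyclic network of error-free links, in which sources observe messages and terminals demand a function of them. The figure of merit is the number of function values that can be delivered per use of the network, and its supremum is the \emph{computation capacity}.

When the demands are the messages themselves, this is the network coding problem \cite{ahlswede}, whose capacity does not depend on the alphabet \cite{cannons}. General functions with one terminal are treated in \cite{appuswamy,huang}. In a \emph{sum-network} \cite{ramamoorthy08,raiD12} there are several terminals, and all of them demand the sum of the messages over a finite field.

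Tripathy and Ramamoorthy \cite{TR} associate a sum-network with any incidence structure having $v$ points and $b$ blocks. Their main result \cite[Theorem 5]{TR} is that its capacity equals $v/(v+b)$ if a certain matrix of block intersections is diagonal and nonsingular over the field, and the incidences can be weighted in a balanced way. As a consequence, one network can have capacity $1$ in one characteristic and nearly $0$ in another.

We reprove this result using one observation. Each bottleneck edge of the network is forced to reveal a certain partial sum, and it has a private source with which that sum can be held constant. If the constant is chosen to be a value with the fewest encodings, then the edge loses exactly the room that the partial sum would have occupied. What is left is a routing problem.

Section \ref{sec:related} reviews earlier work, and Section \ref{sec:setup} fixes the model. The networks and the reduction appear in Section \ref{sec:constr}. Section \ref{sec:upper} derives the upper bound, and Section \ref{sec:lower} completes the proof of the main theorem and applies it. Section \ref{sec:discussion} gives further consequences and compares the proofs. Section \ref{sec:conclusion} states what remains open.

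\section{Background, Related Work and Summary of Contributions}\label{sec:related}
Reference \cite{ramamoorthyL13} showed that connecting every source to every terminal does not guarantee rate $1$ in a sum-network. Reference \cite{raiD12} gave reductions between sum-networks and multiple unicast networks that preserve solvability. Sum-networks of any prescribed rational capacity were constructed in \cite{raiD13}, and the dependence of \emph{linear} coding rates on the characteristic was studied further in \cite{dasR}.

The closest work is \cite{TR} and its two conference predecessors, which treat graphs \cite{TR14} and $2$-$(v,k,1)$ designs \cite{TR15}. The networks, the partial sums, the matrix $N$ below, and the idea of splitting a block's message among its points all come from these papers. The device of fixing the messages that reach a terminal directly is used in \cite[Lemma 1]{TR14}, and messages are fixed in a similar way in the cut-set bound of \cite{huang}. What we add is the exact reduction in Lemma \ref{lem:red}, which we have not seen elsewhere.

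Our extension to unbalanced structures uses Hall's theorem \cite{hall} in the way familiar from degree-bounded orientations of graphs and hypergraphs \cite{hakimi,caro}. A related selection argument was recently applied to linear codes on three-layer networks with a single terminal \cite{xuGe}.

\subsection{Summary of contributions}
\begin{itemize}
\item We prove the capacity theorem of \cite{TR} (Theorem \ref{thm:main} below) together with its general upper bounds (Theorem \ref{thm:ub}). Both follow in a few lines from Lemma \ref{lem:red}, and no outside result is used.
\item We replace the max-flow argument and case analysis, by which \cite{TR} verifies the balance condition for graphs and designs, with one formula (Proposition \ref{prop:D}).
\item We determine the capacity whenever the intersection matrix is diagonal, even if it is singular or no balanced weighting exists (Theorem \ref{thm:diag}). This is the only place where Hall's theorem is needed.
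\end{itemize}

\section{Problem formulation and Preliminaries}\label{sec:setup}
Let $\F$ be a finite field of order $q$ and characteristic $\ch(\F)$, and write $[t]=\{1,\dots,t\}$. In an \emph{$(m,n)$ network code}, each source holds a message in $\F^m$ and each edge carries a vector in $\F^n$. That vector is an arbitrary function of the message or the incoming vectors at the tail of the edge. The code is \emph{valid} if, for all values of the messages, every terminal recovers their sum from its incoming vectors. The \emph{computation capacity} is the supremum of the rates $m/n$ of valid codes.

An \emph{incidence structure} consists of a point set $[v]$, $v\ge1$, and blocks $B_1,\dots,B_b\subseteq[v]$. Its $v\times b$ incidence matrix has $A(i,j)=1$ if $i\in B_j$ and $A(i,j)=0$ otherwise. We allow repeated and empty blocks, so $A$ can be any $(0,1)$-matrix. In particular, the transposed networks of \cite{TR} are covered by using $A^T$ in place of $A$.

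Define a $b\times b$ matrix $N$ by
\begin{equation*}
N(j,l)=\max\{|B_j\cap B_l|-1,\;0\},
\end{equation*}
and read its entries in $\F$. In the notation of \cite{TR}, it is $A^TA-(A^TA)_\#$.

\section{Construction and reduction of the sum-networks}\label{sec:constr}
The network $G(A)$ of \cite{TR} is built as follows.
\begin{enumerate}
\item Each point $i$ has a source with message $X_i$, a terminal, and a \emph{bottleneck edge} $e_i$. Each block $B_j$ has a source with message $Y_j$ and a terminal.
\item The tail of $e_i$ receives an edge from the source of $i$ and from the source of each block containing $i$.
\item The head of $e_i$ sends an edge to the terminal of $i$ and to the terminal of each block containing $i$. We say that these terminals \emph{hear} $e_i$.
\item Each terminal receives a \emph{direct edge} from exactly those sources that feed none of the bottlenecks it hears.
\end{enumerate}

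The \emph{local sum} of a terminal is the sum of the messages that do not reach it by direct edges. Put
\begin{equation*}
U_i=X_i+\sum_{j:\,i\in B_j}Y_j,\qquad W_j=\sum_{l=1}^b N(j,l)\,Y_l .
\end{equation*}
The local sum of point $i$ is $U_i$. The local sum of block $B_j$ is
\begin{equation}\label{eq:local}
\sum_{i\in B_j}X_i+\sum_{l:\,B_l\cap B_j\ne\emptyset}Y_l\;=\;\sum_{i\in B_j}U_i-W_j ,
\end{equation}
because $\sum_{i\in B_j}U_i$ counts $Y_l$ exactly $|B_j\cap B_l|$ times. Thus $W_j$ corrects an overcount. We isolate the task of delivering these corrections.

\begin{definition}
An \emph{$(m,\ell)$ correction code}, $\ell\ge0$, consists of functions $g_1,\dots,g_v$ with values in $\F^\ell$ such that $g_i$ depends only on the messages $Y_j\in\F^m$ with $i\in B_j$, and each $W_j$ is determined by $(g_i)_{i\in B_j}$.
\end{definition}

\begin{lemma}\label{lem:red}
$G(A)$ has a valid $(m,n)$ code if and only if $n\ge m$ and an $(m,n-m)$ correction code exists. A linear correction code gives a linear network code.
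\end{lemma}
\begin{IEEEproof}
Given a correction code, send $(U_i,g_i)$ on $e_i$ and let all other edges forward their input. By \eqref{eq:local}, every terminal obtains its local sum, to which it adds its direct messages.

Conversely, take a valid code, and let $\phi_i$ be the vector on $e_i$. The local sum of each terminal is a function of the $\phi_i$ that it hears. Indeed, setting its direct messages to zero changes neither these $\phi_i$ nor the local sum, and the terminal then decodes the local sum while its direct edges carry constants.

In particular, $U_i=f_i(\phi_i)$ for some $f_i:\F^n\to\F^m$. This map is onto, so $n\ge m$, and some fibre $f_i^{-1}(a_i)$ has at most $q^{n-m}$ elements. Let the $Y_j$ be arbitrary, and set
\begin{equation*}
X_i=a_i-\sum_{j:\,i\in B_j}Y_j\qquad\text{for all } i\in[v].
\end{equation*}
Now $U_i=a_i$, so $\phi_i$ lies in $f_i^{-1}(a_i)$, and it depends only on the $Y_j$ with $i\in B_j$. Label the elements of this fibre by distinct vectors of $\F^{n-m}$, and let $g_i$ be the label of $\phi_i$. Then $(g_i)_{i\in B_j}$ determines the local sum of $B_j$. By \eqref{eq:local}, that sum is the constant $\sum_{i\in B_j}a_i$ minus $W_j$. Hence $(g_i)_{i\in B_j}$ determines $W_j$.
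\end{IEEEproof}

\begin{example}
For a single block $\{1,2\}$ we have $W_1=Y_1$. The functions $g_1$ and $g_2$ must together convey $Y_1$, which is possible exactly when $2(n-m)\ge m$. The capacity is therefore $2/3$. This is the three-source network of \cite{ramamoorthyL13}.
\end{example}

\section{Upper bound on the computation capacity}\label{sec:upper}
For $I\subseteq[v]$, let $r(I)$ be the rank over $\F$ of the set of rows $j$ of $N$ with $B_j\subseteq I$.

\begin{theorem}\label{thm:ub}
Every valid $(m,n)$ code for $G(A)$ satisfies
\begin{equation*}
\frac mn\le\frac{|I|}{|I|+r(I)}\qquad\text{for all nonempty } I\subseteq[v].
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Take the correction code given by Lemma \ref{lem:red}. The tuple $(g_i)_{i\in I}$ takes at most $q^{(n-m)|I|}$ values. It determines the tuple $(W_j)_{B_j\subseteq I}$, which takes $q^{m\,r(I)}$ values. Hence $m\,r(I)\le(n-m)|I|$.
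\end{IEEEproof}

\begin{remark}
This contains Theorems 1--3 of \cite{TR}, which are phrased using ranks of sets of rows of
\begin{equation*}
M_A=\begin{bmatrix}I_v&A\\A^T&A^TA-N\end{bmatrix}.
\end{equation*}
To see this, subtract from each block row the rows of its points, which turns the lower half into $[\,0\;\;{-N}\,]$. So the rows of $I$ and of the blocks inside $I$ have rank $|I|+r(I)$.
\end{remark}

\section{Linear network codes for the sum-networks}\label{sec:lower}
Call a nonnegative rational $v\times b$ matrix $D$ a \emph{balanced weighting} of $A$ if it vanishes wherever $A$ does, each column sums to $v$, and each row sums to $b$. The following is \cite[Theorem 5]{TR}, except that $D$ need not be integral.

\begin{theorem}\label{thm:main}
Suppose that $N$ is diagonal over $\F$ with nonzero diagonal entries, and that $A$ has a balanced weighting $D$. Then $G(A)$ has computation capacity $v/(v+b)$, and a linear code attains it.
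\end{theorem}
\begin{IEEEproof}
Since $r([v])=b$, Theorem \ref{thm:ub} gives the upper bound. Choose a positive integer $s$ with $sD$ integral, and let $m=sv$. Cut each $Y_j$ into pieces of lengths $sD(i,j)$, one for each $i\in B_j$, and let $g_i$ list the $sb$ symbols assigned to $i$. Then $(g_i)_{i\in B_j}$ contains all of $Y_j$, and $W_j=N(j,j)Y_j$. Lemma \ref{lem:red} gives a linear $(sv,\,sv+sb)$ code.
\end{IEEEproof}

This completes the proof of the main theorem. To apply it one needs a balanced weighting, and in the cases of interest it can be written down.

\begin{proposition}\label{prop:D}
Let point $i$ lie in $\rho_i\ge1$ blocks, and suppose that $\sum_{i\in B_j}1/\rho_i$ does not depend on $j$. Then $D(i,j)=bA(i,j)/\rho_i$ is a balanced weighting of $A$, and $D^T$ is one of $A^T$.
\end{proposition}
\begin{IEEEproof}
Each row sums to $b$. The $b$ column sums are equal and total $vb$, so each is $v$. Transposing exchanges the roles of $v$ and $b$.
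\end{IEEEproof}

The hypothesis holds when all blocks have one size and all points have one positive degree. It also holds for the edges of a biregular bipartite graph with degrees $d_L,d_R$, where the sum is $1/d_L+1/d_R$. These two cases include every family in \cite[Proposition 2]{TR}.

\begin{corollary}\label{cor:reg}
Suppose that each block has $k\ge1$ points, each point lies in $\rho\ge1$ blocks, and any two blocks share at most one point. The capacity of $G(A)$ is $1$ if $\ch(\F)$ divides $k-1$, and $k/(k+\rho)$ otherwise. The same holds for $G(A^T)$ with $k$ and $\rho$ exchanged.
\end{corollary}
\begin{IEEEproof}
Here $N=(k-1)I_b$. If $N=0$ over $\F$, there is a $(1,0)$ correction code, and Lemma \ref{lem:red} gives capacity $1$. Otherwise apply Theorem \ref{thm:main} and Proposition \ref{prop:D}, and use $bk=v\rho$. Any two points lie together in at most one block, so $A^T$ also satisfies the hypotheses.
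\end{IEEEproof}

For a $2$-$(v,k,1)$ design, $\rho=(v-1)/(k-1)$. A Steiner triple system thus gives capacity $1$ in characteristic $2$ and $6/(v+5)$ otherwise, as in \cite[Proposition 5]{TR}. The higher incidence structure of a simple $t$-$(v,t+1,\lambda)$ design, whose points are the $t$-subsets, is the case $k=t+1$, $\rho=\lambda$.

The reduction also settles the diagonal case in general. We use Hall's theorem \cite{hall}: a finite bipartite graph has a matching covering one side if every subset $S$ of that side has at least $|S|$ neighbours.

\begin{theorem}\label{thm:diag}
If $N$ is diagonal over $\F$, then the capacity of $G(A)$ is
\begin{equation*}
C=\min_{\emptyset\ne I\subseteq[v]}\frac{|I|}{|I|+r(I)},
\end{equation*}
and a valid linear $(m,n)$ code exists whenever $m/n\le C$.
\end{theorem}
\begin{IEEEproof}
Theorem \ref{thm:ub} gives the upper bound. Call $B_j$ \emph{active} if $N(j,j)\ne0$ in $\F$. Active blocks are nonempty, and $r(I)$ counts the active blocks inside $I$. Let $m/n\le C$. Give each point $n-m\ge0$ slots, and join each of the $m$ symbols of an active message $Y_j$ to every slot of every point of $B_j$.

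Consider a nonempty set of these symbols, and let $I$ be the union of their blocks. The set has at most $m\,r(I)\le(n-m)|I|$ members, and it has exactly $(n-m)|I|$ neighbours. By Hall's theorem, the symbols can be placed in distinct adjacent slots. Let $g_i$ list the contents of the slots of $i$, with zeros in unused slots. Since $W_j=0$ for inactive blocks, this is a linear correction code, and Lemma \ref{lem:red} applies.
\end{IEEEproof}

For a simple graph, $N$ is diagonal for both $A$ and $A^T$. So Theorem \ref{thm:diag} gives the capacity of both networks for every simple graph with an edge, over every finite field.

\begin{example}
Take the complete graph on $\{1,2,3,4\}$ and add the edge $\{1,5\}$. Here $N=I_7$, the minimum is attained at $I=\{1,2,3,4\}$, and the capacity is $2/5$. This is less than $v/(v+b)=5/12$.

The example also shows that $D$ must be nonnegative in Theorem \ref{thm:main}. In \cite{TR} this is required in the text before Theorem 5 and used in its proof, although the statement only says that $D$ is integral. Signed weights with the right sums do exist here. Split the edge $\{1,5\}$ as $(-2,7)$, split each other edge $\{1,i\}$ as $(3,2)$, and give the edges $\{2,3\},\{3,4\},\{2,4\}$ wholly to $2,3,4$ respectively. Every column then sums to $5$ and every row to $7$.
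\end{example}

\section{Discussion and comparison with prior work}\label{sec:discussion}
Lemma \ref{lem:red} explains why the characteristic matters here, although it does not affect the capacity of a multiple unicast network. When $N$ is diagonal, the correction problem is itself a multiple unicast problem, with one session for each active block. The characteristic decides which sessions are present.

No existence theorem for designs is needed to exhibit this effect. Let the \emph{$(k,d)$ grid} have point set $[k]^d$, with the axis-parallel lines as blocks, where $k\ge2$. By Corollary \ref{cor:reg}, its network has capacity $1$ if $\ch(\F)$ divides $k-1$, and $k/(k+d)$ otherwise. The latter tends to $0$ as $d$ grows.

Replacing every edge by $\alpha$ parallel edges multiplies the capacity by $\alpha$. Indeed, an $(m,n)$ code for the new network is the same as an $(m,\alpha n)$ code for the old one, and any $(m,n)$ code can be repeated to give an $(\alpha m,\alpha n)$ code. Grids therefore also recover the conclusion of \cite{TR} that capacity can be arbitrarily small when all source-terminal cuts are at least $\alpha$. They give, too, a precise form of its statement that different fields can have arbitrarily different capacities.

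\begin{proposition}
Given distinct primes $\pi_1,\dots,\pi_t$ and positive rationals $c_1,\dots,c_t$, there is a sum-network that, for each $h$, has capacity $c_h$ over all finite fields of characteristic $\pi_h$.
\end{proposition}
\begin{IEEEproof}
Choose a positive integer $\alpha$ such that every $\alpha/c_h$ is an integer greater than $1$. Put
\begin{equation*}
k_h=1+\prod_{h'\ne h}\pi_{h'},\qquad d_h=k_h(\alpha/c_h-1),
\end{equation*}
and let $A$ describe the disjoint union of the $(k_h,d_h)$ grids. In characteristic $\pi_h$, the matrix $N$ is diagonal and only the blocks of grid $h$ are active. So correction codes exist for the same parameters as for that grid alone. By Lemma \ref{lem:red} and Corollary \ref{cor:reg}, $G(A)$ has capacity $k_h/(k_h+d_h)=c_h/\alpha$. Now replace every edge by $\alpha$ parallel edges.
\end{IEEEproof}

\subsection{Comparison with prior work}
The proof in \cite{TR} treats the two bounds separately. For the upper bound, it extracts the local sums by entropy and conditional independence calculations, once for each type of terminal (Lemma 1 there). It then proves that a maximal independent family of these sums is jointly uniform (Lemma 2), and factors $M_A$ to find its rank (Proposition 1). The code is described through a flow network, and its decoders are checked afresh. The applications need an existence theorem for integer matrices (Theorem 4) and a separate verification of its cut conditions for each family (Proposition 2).

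Here one equivalence serves both bounds. Holding the partial sums constant removes the point messages altogether, so there are no joint distributions to compute and $M_A$ plays no part in the proof. The code in Theorem \ref{thm:main} is the one found in \cite{TR}, but its correctness is now the easy direction of Lemma \ref{lem:red}. Proposition \ref{prop:D}, which extends the equal splitting of \cite{TR14,TR15}, takes the place of the flow computations.

The conference proofs \cite{TR14,TR15} also end in a count, but they apply only to graphs and to $2$-$(v,k,1)$ designs. They reconstruct all the messages from the bottlenecks and then verify a code separately. Neither they nor \cite{TR} give an equivalence, which is what makes Theorem \ref{thm:diag} a single further application of Hall's theorem.

\section{Conclusions and Future Work}\label{sec:conclusion}
Coding on $G(A)$ is equivalent to delivering the corrections $W_j$ with $n-m$ symbols per point. When $N$ is diagonal, routing solves this problem optimally, and the capacity theorem of \cite{TR} follows by counting.

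The problem of finding capacity-achieving codes when $N$ is not diagonal was raised in \cite{TR}, and we do not resolve it. Lemma \ref{lem:red} and Theorem \ref{thm:ub} hold in that case as well, so it suffices to study correction codes. It would be useful to know for which incidence structures Theorem \ref{thm:ub} remains tight.

\begin{thebibliography}{99}
\bibitem{ahlswede} R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, no. 4, 2000.
\bibitem{cannons} J. Cannons, R. Dougherty, C. Freiling, and K. Zeger, ``Network routing capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 3, 2006.
\bibitem{appuswamy} R. Appuswamy, M. Franceschetti, N. Karamchandani, and K. Zeger, ``Network coding for computing: Cut-set bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 2, 2011.
\bibitem{huang} C. Huang, Z. Tan, S. Yang, and X. Guang, ``Comments on cut-set bounds on network function computation,'' arXiv:1501.01084.
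\bibitem{ramamoorthy08} A. Ramamoorthy, ``Communicating the sum of sources over a network,'' in \emph{Proc. IEEE ISIT}, 2008.
\bibitem{raiD12} B. K. Rai and B. K. Dey, ``On network coding for sum-networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 1, 2012.
\bibitem{TR} A. Tripathy and A. Ramamoorthy, ``Sum-networks from incidence structures: construction and capacity analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 5, 2018; arXiv:1611.01887.
\bibitem{ramamoorthyL13} A. Ramamoorthy and M. Langberg, ``Communicating the sum of sources over a network,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 31, no. 4, 2013.
\bibitem{raiD13} B. K. Rai and N. Das, ``On the capacity of sum-networks,'' in \emph{Proc. 51st Allerton Conf.}, 2013.
\bibitem{dasR} N. Das and B. K. Rai, ``Sum-networks: Dependency on characteristic of the finite field under linear network coding,'' arXiv:1610.08408.
\bibitem{TR14} A. Tripathy and A. Ramamoorthy, ``Sum-networks from undirected graphs: construction and capacity analysis,'' in \emph{Proc. 52nd Allerton Conf.}, 2014; arXiv:1612.07773.
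\bibitem{TR15} A. Tripathy and A. Ramamoorthy, ``Capacity of sum-networks for different message alphabets,'' in \emph{Proc. IEEE ISIT}, 2015; arXiv:1504.05618.
\bibitem{hall} P. Hall, ``On representatives of subsets,'' \emph{J. London Math. Soc.}, vol. 10, 1935.
\bibitem{hakimi} S. L. Hakimi, ``On the degrees of the vertices of a directed graph,'' \emph{J. Franklin Inst.}, vol. 279, 1965.
\bibitem{caro} Y. Caro and A. Hansberg, ``Degrees in oriented hypergraphs and Ramsey $p$-chromatic number,'' \emph{Electron. J. Combin.}, vol. 19, no. 3, 2012.
\bibitem{xuGe} M. Xu and G. Ge, ``Linear network codes for vector-linear network function computation over three-layer networks,'' arXiv:2608.01566, 2026.
\end{thebibliography}
\end{document}
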